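\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\FP}{\mathrm{d}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Rep}{\mathrm{Rep}}
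\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\oB}{\overline{\B}}

\title[Local modules without finiteness]{M\"uger Centers of Local Module
Categories without Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a commutative simple exact algebra in an arbitrary braided tensor
category $\B$, and let $A'$ be its transparent part. We show that the M\"uger
center of the category of local $A$-modules is the Serre quotient of
$\Z_2(\B)_{A'}$ by the modules killed by the smallest nonzero ideal of $A'$.
In particular, nondegeneracy passes from $\B$ to the local modules. We also
show that the local modules form a finite tensor category only if $\B$ does.
This extends a theorem of Yadav and Shimizu on finite tensor categories. No
quotient is needed if $\Z_2(\B)$ has moderate growth, if $\B$ is semisimple,
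or if $A$ is separable. Two counterexamples show that, in general, neither
the quotient nor the exactness of $A$ can be omitted.
\end{abstract}

\maketitle


\section{Introduction}

The ground field $\kk$ is algebraically closed. Tensor categories are locally
finite, as in \cite{EGNO}, but they need not be finite. A commutative algebra
$A$ in a braided tensor category $\B$ gives rise to a second braided category,
the category $\B_A^{\loc}$ of local $A$-modules \cite{Pa}. One would like to
compute its M\"uger center, and in particular to know whether it is
nondegenerate when $\B$ is. For fusion categories this was studied in
\cite{KO,DMNO,DNO}, and for finite tensor categories in \cite{LW,SY1}.

The finite case was completed by Yadav and Shimizu. Suppose that $A$ is
simple, and let $A':=A\cap\Z_2(\B)$ be its largest transparent subobject. Let
$F_A^-:\oB\to\Z(\B_A)$ be the central lift of the free-module functor. For
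finite $\B$, \cite[Theorem~1.1]{YS} gives
\begin{equation}\label{eq:YS}
  \im(F_A^-)\simeq\overline{\B_{A'}},
  \qquad
  \FP(\B_A^{\loc})=\frac{\FP(\B)\FP_\B(A')}{\FP_\B(A)^2},
  \qquad
  \Z_2(\B_A^{\loc})\simeq\Z_2(\B)_{A'},
\end{equation}
where $\FP$ is the Frobenius--Perron dimension. The proof relies on the
centralizer theorems of \cite{Sh}, and hence on counting dimensions. Many
categories arising from quantum groups and vertex operator algebras are not
finite. Rigidity of local modules in that setting is treated in
\cite{CMSY,SY2}, and \cite[Theorem~C]{SY2} contains a sufficient condition for
the nondegeneracy of simple current extensions.

We determine what becomes of \eqref{eq:YS} for an arbitrary braided tensor
category. Call $A$ \emph{exact} if $\otimes_A$ is exact, or equivalently if
$\B_A$ is rigid. For finite $\B$, every simple algebra is exact
\cite[Theorem~7.1]{CSZ}. The new feature of the general case is that $A'$ need
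not be simple.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\B$ be a braided tensor category and let $A$ be a commutative simple
exact algebra in $\B$. Then $A'$ has a smallest nonzero ideal $T$, and
$T^2=T$.
\begin{enumerate}
  \item The functor $-\otimes_{A'}A$ induces a braided equivalence
  \[
    \overline{\B_{A'}/\B_{A'/T}}\simeq\im(F_A^-).
  \]
  The categories $\im(F_A^-)$ and $\B_A^{\loc}$ are each other's M\"uger
  centralizers in $\Z(\B_A)$.
  \item Let $\Z(\B_A^{\loc};\B_A)$ be the category of $A$-modules equipped with
  a half-braiding against local modules. For $V\in\Z(\B_A)$, the
  multiplication of $A$ induces a bijection
  \[
    \Hom_{\Z(\B_A)}(V,A\otimes_{A'}A)
    \cong
    \Hom_{\Z(\B_A^{\loc};\B_A)}(V,A).
  \]
  Moreover, there is an object $X_0\in\B$ such that every $A$-module is a
  quotient of $X_0\otimes M$ for some local module $M$.
  \item The functor $-\otimes_{A'}A$ induces a symmetric tensor equivalence
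  \[
    \Z_2(\B)_{A'}\big/\Z_2(\B)_{A'/T}\simeq\Z_2(\B_A^{\loc}).
  \]
  In particular, the transparent local modules are exactly the quotients of
  the modules $E\otimes A$ with $E\in\Z_2(\B)$.
\end{enumerate}
\end{theorem}

The quotients above are Serre quotients. They are categories of almost modules
in the sense of \cite{GR}. Part~(2) takes the place of the dimension formula;
see Remark~\ref{rem:dimension}.

The proof is given in \S\ref{sec:proof}, and it uses no dimensions. We first
show that the forgetful functor $\im(F_A^-)\to\B_A$ has an exact right adjoint.
The algebra $L$ induced by this functor acts on every $A$-module, and it has an
integral whose action always has local image. This produces enough local
modules to compute their centralizer. The last step is a categorical
adaptation of the use of integrals in the Kreimer--Takeuchi theorem on
Hopf--Galois extensions \cite{KT}. The Serre quotient then comes from the
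argument of the Gabriel--Popescu theorem \cite{PG}.

Applications are collected in \S\ref{sec:applications}. If $\B$ is
nondegenerate, then so is $\B_A^{\loc}$. If $\B_A^{\loc}$ is finite, then so is
$\B$. We also treat algebras in the ind-completion that are finitely generated
over their transparent part. In addition, we show that the two equivalences in
\eqref{eq:YS} survive unchanged in the following cases.

\begin{theorem}\label{thm:simple}
In the setting of Theorem~\ref{thm:main}, suppose that $\Z_2(\B)$ has moderate
growth, or that $\B$ is semisimple, or that $A$ is separable. Then $A'$ is
simple, and hence
\[
  \im(F_A^-)\simeq\overline{\B_{A'}},
  \qquad
  \Z_2(\B_A^{\loc})\simeq\Z_2(\B)_{A'}.
\]
\end{theorem}

It is natural to ask whether these two equivalences hold for every commutative
simple algebra in every braided tensor category. In
\S\ref{sec:counterexamples} we show that they do not.

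\begin{theorem}\label{thm:counter}
Suppose that $\kk$ has characteristic zero.
\begin{enumerate}
  \item There is a commutative simple exact algebra $A$ in a braided tensor
  category such that $A'$ is not simple. For this algebra, both equivalences
  in \eqref{eq:YS} fail.
  \item There is a commutative simple algebra $A$ in a braided tensor category
  $\B$ such that $\Z_2(\B_A^{\loc})$ contains an invertible module $M$ with
  $M\cap\Z_2(\B)=0$. Thus Theorem~\ref{thm:main}(3) fails without exactness.
\end{enumerate}
\end{theorem}

The examples are built from symmetric tensor categories of superexponential
growth due to Knop \cite{Kn} and Snowden \cite{Sn}. Other failures of classical
ring theory at such growth, including a simple commutative ind-algebra that is
not exact, were found by Coulembier and Sherman \cite{CS}. Both of our examples
are degenerate. We do not know whether $\B_A^{\loc}$ can be degenerate when
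$\B$ is nondegenerate and $A$ is simple but not exact.


\section{Preliminaries}\label{sec:preliminaries}

\subsection{Tensor categories and exact algebras}

Our conventions for duals are those of \cite{EGNO}, so
$\ev_X:X^*\otimes X\to\unit$. In formulas we write $X$ for $\id_X$. Tensor
subcategories are closed under subquotients, and the image $\im(F)$ of a tensor
functor consists of the subquotients of the objects $F(X)$. A tensor category
has \emph{moderate growth} if, for each object $X$, the length of
$X^{\otimes n}$ is bounded by an exponential function of $n$.

Let $\B$ be a braided tensor category with braiding $c$. The category $\oB$
has the braiding $c_{Y,X}^{-1}$. Objects of $\E:=\Z_2(\B)$ are called
\emph{transparent}, and $X\cap\E$ is the largest transparent subobject of $X$.

Let $A$ be a commutative algebra in $\B$. A right $A$-module $(N,a_N)$ becomes
a bimodule with left action $a_N\circ c_{A,N}$. This makes $\C:=\B_A$ a
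monoidal category with unit $A$. We abbreviate its tensor product $\otimes_A$
to $\odot$. The module $N$ is \emph{local} if
$a_N\circ c_{A,N}\circ c_{N,A}=a_N$, and we put $\cL:=\B_A^{\loc}$.

Let $F(X)=X\otimes A$ be the free module on $X$. A morphism $x:X\to N$ in $\B$
corresponds to a module map $\hat x:F(X)\to N$. Free modules are rigid, and
every module is the cokernel of a map between free modules. If $\odot$ is
exact, the kernels of the two transposed maps are duals of this cokernel. So
$A$ is exact if and only if $\C$ is rigid.

Until \S\ref{subsec:ind} we assume that $A$ is simple and exact. Then $\C$ is a
tensor category, and $\Z:=\Z(\C)$ is a braided tensor category.

\subsection{The two central lifts}

We write the half-braiding of $Z\in\Z$ as $\beta_N:Z\odot N\to N\odot Z$, and
we omit the forgetful functor $\Z\to\C$ from the notation. A morphism in $\C$
between objects of $\Z$ is \emph{central} if it is a morphism in $\Z$.

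For $Z\in\Z$ and an arbitrary morphism $\phi:Z\to A$ in $\C$, define
\[
  \phi_N:=(N\odot\phi)\circ\beta_N:Z\odot N\longrightarrow N .
\]
This is natural in $N\in\C$. By definition, $\phi$ commutes with the
half-braidings at $N$ if and only if $\phi_N=\phi\odot N$. If $g$ is central
and $\phi':Z'\to A$ is a second such morphism, then
\begin{equation}\label{eq:operators}
  (\phi\circ g)_N=\phi_N\circ(g\odot N),
  \qquad
  (\phi\odot\phi')_N=\phi_N\circ(Z\odot\phi'_N).
\end{equation}

Identify $F(X)\odot N$ with $X\otimes N$, and $N\odot F(X)$ with $N\otimes X$.
The maps $c_{N,X}^{-1}$ then form a half-braiding on $F(X)$. We obtain the
braided tensor functor
\[
  f:=F_A^-:\oB\longrightarrow\Z,
  \qquad\text{and we put}\qquad
  \D:=\im(f).
\]
For $M\in\cL$, the maps $c_{M,N}$ descend to a half-braiding
$\tau_{M,N}:M\odot N\to N\odot M$. In this way we view $\cL$ as a full braided
subcategory of $\Z$. These constructions and the next lemma are standard;
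compare \cite{Sc}, \cite[Theorem~5.13]{SY1} and \cite[Lemma~2.2]{YS}. We
include the proof to make clear that finiteness plays no role.

\begin{lemma}\label{lem:lifts}
\begin{enumerate}
  \item A module $N$ is local if and only if $\hat x_N=\hat x\odot N$ for all
  morphisms $x:X\to A$ in $\B$.
  \item The centralizer of $\D$ in $\Z$ is $\cL$.
  \item Let $M\in\cL$ and $x:X\to M$. Then $\hat x:f(X)\to M$ is central if
  and only if the image of $x$ is transparent.
\end{enumerate}
\end{lemma}

\begin{proof}
The two maps in (1) are $a_N\circ c_{N,A}^{-1}\circ(x\otimes N)$ and
$a_N\circ c_{A,N}\circ(x\otimes N)$. This proves (1).

Since $\tau_{M,F(X)}=c_{M,X}$, local modules centralize every $f(X)$, and hence
$\D$. Conversely, suppose that $(M,\beta)$ centralizes $\D$. Then
$\beta_{F(X)}=c_{M,X}$. Naturality of $\beta$ with respect to
$\hat x:F(X)\to A$ gives $\hat x_M=\hat x\odot M$, so $M$ is local. The
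half-braidings $\beta$ and $\tau_{M,-}$ agree on free modules, and therefore on
their quotients. This proves (2).

In (3), it is again enough to test centrality at the free modules $F(Y)$.
There the condition reads
$c_{Y,M}^{-1}\circ(x\otimes Y)=c_{M,Y}\circ(x\otimes Y)$.
\end{proof}

\subsection{Subobjects in the center}

For $Z\in\Z$ and $N\in\C$, put
\[
  \gamma_N:=(\ev_N\odot Z)\circ(N^*\odot\beta_N):
  N^*\odot Z\odot N\longrightarrow Z.
\]
Multiplicativity of $\beta$ gives
$\gamma_{N\odot N'}=\gamma_{N'}\circ(N'^*\odot\gamma_N\odot N')$. For
$\phi:Z\to A$, it also gives
\begin{equation}\label{eq:gamma}
  \phi_{N'}\circ(\gamma_N\odot N')
  =(\ev_N\odot N')\circ(N^*\odot\phi_{N\odot N'}).
\end{equation}
If $K\subseteq Z$ is a subobject in $\C$, let $\langle K\rangle$ be the
smallest subobject of $Z$ in $\Z$ that contains $K$.

\begin{lemma}\label{lem:generation}
\begin{enumerate}
  \item We have $\langle K\rangle=\gamma_N(N^*\odot K\odot N)$ for some
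  $N\in\C$.
  \item If $\phi_N$ vanishes on $K\odot N$ for all $N$, then $\phi$ vanishes
  on $\langle K\rangle$.
  \item A central morphism $V\odot\langle K\rangle\to Z'$ that vanishes on
  $V\odot K$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_1$ be the sum of the subobjects $\gamma_N(N^*\odot K\odot N)$. The sum
is directed and $Z$ has finite length, so one $N$ suffices. Clearly
$K\subseteq K_1\subseteq\langle K\rangle$. The formula for
$\gamma_{N\odot N'}$ shows that $K_1$ is stable under all the maps $\gamma_N$.
Equivalently, $\beta_N(K_1\odot N)\subseteq N\odot K_1$ for all $N$. The inverse
of $\beta_N$ is a mate of the half-braiding at a dual of $N$, so it also
preserves $K_1$. Hence $K_1\in\Z$, which proves (1).

Part~(2) follows from (1) and \eqref{eq:gamma} with $N'=A$. For (3), the kernel
of the mate $\langle K\rangle\to{}^*V\odot Z'$ belongs to $\Z$ and contains $K$.
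\end{proof}


\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The induced algebra and its integral}\label{subsec:integral}

For $N\in\C$, consider the action map $f(N)\to N$. Let $I(N)\in\D$ be the
quotient of $f(N)$ by the largest subobject in $\Z$ on which this map vanishes.
We obtain an epimorphism $I(N)\to N$ in $\C$ whose kernel contains no nonzero
subobject in $\Z$. Consequently,
\begin{equation}\label{eq:lift}
  \Hom_\Z(Z,I(N))\longrightarrow\Hom_\C(Z,N)
\end{equation}
is injective for every $Z\in\Z$. We say that a morphism $Z\to N$ \emph{lifts}
if it lies in the image.

\begin{lemma}\label{lem:adjoint}
The map \eqref{eq:lift} is bijective for $Z\in\D$. The resulting right adjoint
$I$ of the forgetful functor $\D\to\C$ is exact and faithful.
\end{lemma}

\begin{proof}
The morphism $\hat x:f(X)\to N$ lifts, by means of $f(x)$. Suppose that
$q:Z_1\to Z$ is a central epimorphism and that $\phi\circ q$ lifts. The lift
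vanishes on $\ker q$ because \eqref{eq:lift} is injective. Hence $\phi$ lifts.
It therefore remains to treat a subobject $j:Z\hookrightarrow f(X)$ in $\Z$.

Pull back the epimorphism $Z\odot F(X)^*\to Z\odot Z^*$ along the coevaluation
$A\to Z\odot Z^*$. In this pullback, let $Y\in\B$ be the preimage of
$\unit\subseteq A$. We get an epimorphism $y:Y\to\unit$ in $\B$ and a module map
$F(Y)\to Z\odot F(X)^*$. The mate of the latter is a morphism
\[
  h:F(Y)\odot F(X)\longrightarrow Z
  \qquad\text{with}\qquad
  h\circ(F(Y)\odot j)=F(y)\odot Z.
\]
Let $\phi:Z\to N$ be given. Then $\phi\circ h$ lifts, since its source is
$f(Y\otimes X)$. By restriction, $\phi\circ(f(y)\odot Z)$ lifts. As
$f(y)\odot Z$ is a central epimorphism, $\phi$ lifts.

Thus $I$ is a right adjoint, and so it is left exact. It preserves
epimorphisms, being a quotient of the exact functor $N\mapsto f(N)$. It is
faithful because the counit is epic.
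\end{proof}

Put $L:=I(A)$, and let $\epsilon:L\to A$ be the counit. The lifts $m$ of
$\epsilon\odot\epsilon$ and $u$ of $\id_A$ make $L$ an algebra in $\D$. It is
commutative by the uniqueness of lifts. Every $\hat x:f(X)\to A$ is the
composite of $\epsilon$ with a central morphism, and one of these central
morphisms is epic. By \eqref{eq:operators} and Lemma~\ref{lem:lifts}(1),
\begin{equation}\label{eq:local}
  N\in\cL\iff\epsilon_N=\epsilon\odot N.
\end{equation}

The monad of the adjunction in Lemma~\ref{lem:adjoint} is $-\odot L$, by
rigidity. Since $I$ is exact and faithful, the Barr--Beck theorem shows that
\begin{equation}\label{eq:monadic}
  \D_L\longrightarrow\C,\qquad Z\longmapsto Z\odot_LA,
\end{equation}
is an equivalence with quasi-inverse $I$; see \cite[\S6]{BN}. Here $L$ acts on
$A$ through $\epsilon$. In particular, $L$ is a simple algebra in $\D$.

\begin{lemma}\label{lem:integral}
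\begin{enumerate}
  \item Every object of $\D$ is a quotient in $\Z$ of some $f(X)$.
  \item There is a subobject $\lambda:W\hookrightarrow L$ in $\C$ such that
  $m\circ(L\odot\lambda)=\epsilon\odot\lambda$ and $\langle W\rangle=L$.
  \item For every $N\in\C$, the image of
  $\lambda_N:=\epsilon_N\circ(\lambda\odot N):W\odot N\to N$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual $L^*$ of the left regular module is a right $L$-module. An object
$Z\in\D$ is a quotient of the $L$-module $Z\odot L^*$. By \eqref{eq:monadic},
this module has the form $I(N)$, which proves (1).

Again by \eqref{eq:monadic}, the quotient $L^*\odot_LA$ of $L^*$ is nonzero. Its
right dual is a nonzero subobject $\lambda:W\hookrightarrow L$ with
$m\circ(L\odot\lambda)=\epsilon\odot\lambda$. Multiplication induces a central
morphism $L\odot\langle W\rangle\to L/\langle W\rangle$ that vanishes on
$L\odot W$. It is zero by Lemma~\ref{lem:generation}(3). Thus
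$\langle W\rangle$ is a nonzero ideal of $L$, and (2) follows.

By \eqref{eq:operators}, we have
$\epsilon_N\circ(L\odot\epsilon_N)=\epsilon_N\circ(m\odot N)$. Hence
$\epsilon_N\circ(L\odot\lambda_N)=\epsilon\odot\lambda_N$. Part~(3) now follows
from \eqref{eq:local} and the naturality of $\epsilon_N$.
\end{proof}

The next lemma replaces the dimension count. For fusion categories, it is an
instance of the correspondence between subalgebras and subcategories in
\cite[Theorem~4.10]{DMNO}.

\begin{lemma}\label{lem:key}
Let $V\in\Z$. A morphism $\phi:V\to A$ in $\C$ lifts to a central morphism
$V\to L$ if and only if $\phi_M=\phi\odot M$ for all $M\in\cL$.
\end{lemma}

\begin{proof}
The condition is necessary by \eqref{eq:operators} and \eqref{eq:local}.
Suppose that it holds. Put $P:=(V\odot L)\oplus L\in\Z$, and define morphisms
in $\C$ by
\[
  \psi:=(\phi\odot\epsilon,\ \epsilon):P\longrightarrow A,
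  \qquad
  \kappa:=\begin{pmatrix}V\odot\lambda\\-\phi\odot\lambda\end{pmatrix}:
  V\odot W\longrightarrow P.
\]
The image of $\lambda_N$ is local, so \eqref{eq:operators} gives
\[
  \psi_N\circ(\kappa\odot N)
  =\phi_N\circ(V\odot\lambda_N)-\phi\odot\lambda_N=0
\]
for all $N$. By Lemma~\ref{lem:generation}(2), $\psi$ descends to a morphism
$\bar\psi$ on $Q:=P/\langle\im\,\kappa\rangle$.

Let $\pi_1:V\odot L\to Q$ and $\pi_2:L\to Q$ be the two components of the
projection. They are central, and
$\pi_1\circ(V\odot\lambda)=\pi_2\circ(\phi\odot\lambda)$. The induced morphism
$V\odot L\to\operatorname{coker}\pi_2$ therefore vanishes on $V\odot W$. Since
$\langle W\rangle=L$, it is zero. Hence $\pi_2$ is epic. It is also monic,
because $\bar\psi\circ\pi_2=\epsilon$ and $\ker\epsilon$ contains no nonzero
subobject in $\Z$. Now $\pi_2^{-1}\circ\pi_1\circ(V\odot u)$ is a lift of
$\phi$.
\end{proof}

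\subsection{Proof of Theorem~\ref{thm:main}(1)}\label{subsec:part1}

We divide the proof into three steps. The assertions about $T$ are proved in
the third.

\emph{Step 1: the centralizer of $\cL$ is $\D$.}
By Lemma~\ref{lem:lifts}(2), it suffices to show that an object $Z\in\Z$ that
centralizes $\cL$ lies in $\D$. Choose an epimorphism $p:F(X)\to Z$ in $\C$. Put
\[
  V:=Z^*\odot f(X),\qquad\phi:=\ev_Z\circ(Z^*\odot p).
\]
The object $V$ centralizes $\cL$, so its half-braiding at $M\in\cL$ is
$\tau_{M,V}^{-1}$. Since $\tau_{M,-}$ is natural for all morphisms in $\C$, we
get $\phi_M=\phi\odot M$. By Lemma~\ref{lem:key}, $\phi=\epsilon\circ g$ for a
central morphism $g:Z^*\odot f(X)\to L$. Its mate
\[
  g':f(X)\odot{}^*L\longrightarrow Z
\]
is central and satisfies $g'\circ(F(X)\odot{}^*\epsilon)=p$. Hence $g'$ is epic,
and $Z\in\D$.

\emph{Step 2: $\D$ is a Serre quotient of $\B_{A'}$.}
Let $\iota:A'\to A$ be the inclusion. By Lemma~\ref{lem:lifts}(3), the algebra
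map $\hat\iota:f(A')\to A$ is central. For $N\in\B_{A'}$, let $\Phi(N)\in\D$ be
the cokernel of
\[
  \partial:=f(N)\odot\hat\iota-f(a_N):f(N\otimes A')\longrightarrow f(N).
\]
Its underlying module is $N\otimes_{A'}A$. The functor
$\Phi:\overline{\B_{A'}}\to\D$ is braided monoidal, since it is $f$ followed by
extension of scalars along $\hat\iota$.

Let $Z\in\D$. Whether $\hat x:f(X)\to Z$ is central depends only on the image
of $x$. So there is a largest subobject $\Psi(Z)\subseteq Z$ in $\B$ for which
$f(\Psi(Z))\to Z$ is central, and
\[
  \Hom_\Z(f(X),Z)\cong\Hom_\B(X,\Psi(Z)).
\]
As $\hat\iota$ is central, $\Psi(Z)$ is an $A'$-submodule of $Z$, and
$\Psi:\D\to\B_{A'}$ is right adjoint to $\Phi$. Lemma~\ref{lem:lifts}(3) gives
$\Psi(A)=A'$. By rigidity, $\Psi(f(X))=X\otimes A'$.

We claim that $\Phi(N)\to Z$ is monic for every $A'$-submodule
$N\subseteq\Psi(Z)$. By Lemma~\ref{lem:integral}(1), the kernel of $f(N)\to Z$
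is the image of a central morphism $\hat x:f(X)\to f(N)$. Here
$x:X\to N\otimes A'$ and $\hat x=(f(N)\odot\hat\iota)\circ f(x)$. The vanishing
of the composite $f(X)\to Z$ means that $a_N\circ x=0$. Thus
$\hat x=\partial\circ f(x)$, and the claim follows.

In particular, the counit $\Phi\Psi(Z)\to Z$ is monic. It is epic by
Lemma~\ref{lem:integral}(1). Hence $\Psi$ is fully faithful.

Next let $N_1\subseteq N_2$ be $A'$-modules. Let $P_0\subseteq P_1$ be the
preimages of $0$ and $N_1$ in $P_2:=N_2\otimes A'=\Psi(f(N_2))$. By the claim,
$\Phi(P_0)\subseteq\Phi(P_1)\subseteq\Phi(P_2)$. Right exactness gives
$\Phi(N_i)=\Phi(P_i)/\Phi(P_0)$, so $\Phi(N_1)\to\Phi(N_2)$ is monic. Thus $\Phi$
is exact. An exact functor with a fully faithful right adjoint identifies its
target with the Serre quotient by its kernel \cite[III.2]{Ga}. The morphisms
inverted by $\Phi$ are stable under tensor products. So the braided monoidal
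structure descends to the quotient, and the equivalence is braided.

\emph{Step 3: the kernel of $\Phi$.}
Let $J$ be a nonzero ideal of $A'$. Then $JA=A$, so $\Phi(A'/J)=0$. If two
nonzero ideals had zero intersection, then $A'$ would embed in a module killed
by $\Phi$. This is impossible, since $\Phi$ is exact and $\Phi(A')=A$. As $A'$
has finite length, it has a smallest nonzero ideal $T$.

If $NT=0$, then $N$ is a quotient of $N\otimes(A'/T)$, and so $\Phi(N)=0$.
Conversely, suppose that $\Phi(N)=0$. The annihilator of $N$ is the kernel of
the module map $A'\to{}^*N\otimes N$ obtained from the action. This map is not
monic, because $\Phi({}^*N\otimes N)\cong f({}^*N)\odot\Phi(N)=0$. Hence the
annihilator contains $T$. We conclude that the kernel of $\Phi$ is $\B_{A'/T}$.
This kernel is closed under extensions, so it contains $A'/T^2$. Therefore
$T^2=T$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(2)}

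For $X\in\B$, we have
\[
  \Hom_\B(X,\Psi(L))\cong\Hom_\Z(f(X),L)\cong\Hom_\C(F(X),A)\cong\Hom_\B(X,A).
\]
Thus $\epsilon$ restricts to an isomorphism $\Psi(L)\cong A$ of $A'$-modules.
It follows that
\[
  L\cong\Phi\Psi(L)\cong A\otimes_{A'}A,
\]
and $\epsilon$ corresponds to the multiplication. The first assertion is now
Lemma~\ref{lem:key}, together with the injectivity of \eqref{eq:lift}.

By Lemmas~\ref{lem:generation}(1) and~\ref{lem:integral}(2), there is
$N_0\in\C$ such that
$q:=\gamma_{N_0}\circ(N_0^*\odot\lambda\odot N_0)$ is an epimorphism onto $L$.
For $N\in\C$, equation \eqref{eq:gamma} gives
\[
  \epsilon_N\circ(q\odot N)
  =(\ev_{N_0}\odot N)\circ(N_0^*\odot\lambda_{N_0\odot N}).
\]
The left-hand side is epic, since $\epsilon_N\circ(u\odot N)=\id_N$. The
right-hand side factors through $N_0^*\odot M$, where $M$ is the image of
$\lambda_{N_0\odot N}$. This module is local by Lemma~\ref{lem:integral}(3). We
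may therefore take $X_0$ to be the object of $\B$ underlying $N_0^*$. \qed

\begin{remark}\label{rem:dimension}
For finite $\B$, the object $A\otimes_{A'}A$ of $\B_A$ has dimension
$\FP_\B(A)/\FP_\B(A')$. The formula in \eqref{eq:YS} says that this number is
the index $\FP(\B_A)/\FP(\B_A^{\loc})$. Part~(2) identifies the algebra that
measures the index, and this statement keeps its meaning when both categories
are infinite.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}(3)}

Part~(1) gives $\Z_2(\cL)=\cL\cap\D$. For $E\in\E$, the object $f(E)$
centralizes $\D$, and so do its quotients. By Lemma~\ref{lem:lifts}(2), $\Phi$
maps $\E_{A'}$ into $\cL\cap\D$. For $M\in\cL\cap\D$, Lemma~\ref{lem:lifts}(3)
gives $\Psi(M)=M\cap\E$, which lies in $\E_{A'}$. Hence $\Phi$ restricts to an
exact symmetric monoidal functor $\E_{A'}\to\Z_2(\cL)$ with a fully faithful
right adjoint. Its kernel is $\E_{A'/T}$ by Step~3, and the result follows.
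\qed


\section{Applications}\label{sec:applications}

\subsection{Consequences for local modules}

We keep the hypotheses of Theorem~\ref{thm:main}. The first corollary extends
\cite[Corollary~4.1]{YS}.

\begin{corollary}
If $A'\cong\unit$, then $\Z_2(\B_A^{\loc})\simeq\Z_2(\B)$. In general,
$\B_A^{\loc}$ is nondegenerate if and only if there are a finite group scheme
$G$ and a symmetric tensor equivalence $\Z_2(\B)\simeq\Rep(G)$ that sends $A'$
to $\mathcal O(G)$. In particular, $\B_A^{\loc}$ is nondegenerate whenever $\B$
is.
\end{corollary}

\begin{proof}
The first assertion and the sufficiency of the condition follow from
Theorem~\ref{thm:main}(3), since $\Rep(G)_{\mathcal O(G)}\simeq\Vect$. Suppose
that $\Z_2(\cL)\simeq\Vect$. Then $F:\E\to\Z_2(\cL)$ is a symmetric fiber
functor, so $\E\simeq\Rep(G)$ for an affine group scheme $G$. The right adjoint
$\Psi$ of the fiber functor sends the unit to $A'$. Hence
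$A'\cong\mathcal O(G)$. This object has finite length, so $G$ is finite.
\end{proof}

\begin{corollary}
The tensor category $\B_A^{\loc}$ is finite if and only if $\B$ is finite. In
particular, $\B_A^{\loc}\simeq\Vect$ is possible only for finite $\B$.
\end{corollary}

\begin{proof}
If $\B$ is finite, then so are $\B_A$ and its tensor subcategory $\cL$. Suppose
that $\cL$ is finite, with projective generator $P$. An object $X\in\B$ embeds
in $X\otimes A$. By Theorem~\ref{thm:main}(2), the latter is a quotient of a
direct sum of copies of $X_0\otimes P$. A locally finite abelian category is
finite if all its objects are subquotients of direct sums of copies of one
object \cite[\S2]{De}.
\end{proof}

Thus the dimension formula in \eqref{eq:YS} holds for all $\B$, provided that
we assign the dimension $\infty$ to tensor categories that are not finite.

\subsection{Simplicity of the transparent subalgebra}

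\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We must show that $T=A'$.

\emph{Suppose that $\E$ has moderate growth.} We prove a form of Nakayama's
lemma. Assume that $M:=A'/T$ is nonzero. The $A'$-module $X:={}^*T\otimes T$
satisfies $XT=X$. The map $A'\to X$ is monic, since its kernel annihilates $T$
and so cannot contain $T$. Thus $\unit\subseteq A'\subseteq X$. Put
\[
  Y:=X/\unit,\qquad K:=\ker(X\otimes A'\to X).
\]
The action is monic on $\unit\otimes A'$, so $K\to Y\otimes A'$ is monic. Since
$XT=X$, the map $K\to X\otimes M$ is epic.

Let $K_n\subseteq X^{\otimes n}\otimes A'$ be the image of the $n$-th tensor
power of $K$ over $A'$. It maps onto $X^{\otimes n}\otimes M$. It also embeds in
$Y^{\otimes n}\otimes A'$. To see this, replace the factors $X$ by $Y$ one at a
time. Before the $i$-th replacement, the image of $K_n$ lies in
\[
  (Y^{\otimes(i-1)}\otimes A')\otimes_{A'}K\otimes_{A'}
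  (X^{\otimes(n-i)}\otimes A').
\]
The $i$-th replacement is monic on this submodule, because free modules are
flat.

Let $y$, $a$ and $b$ be the classes of $Y$, $A'$ and $M$ in the Grothendieck
ring of $\E$. This ring is commutative, and we order it coefficientwise. We
have shown that $(y+1)^nb\le y^na$ for all $n\geq1$. In particular, $y\ne0$ and
$ny^{n-1}b\le y^{n-1}(ya)$. By induction on $j$,
\[
  n^jy^{n-1}b^j\le y^{n-1}(ya)^j\le(y+a)^{n-1+2j}.
\]
Choose $C$ such that $(Y\oplus A')^{\otimes l}$ has length at most $C^l$ for all
$l$. Taking lengths gives $n^j\le C^{n-1+2j}$. Letting $j\to\infty$, we obtain
$n\le C^2$ for every $n$, which is absurd.

\emph{Suppose that $\B$ is semisimple.} Write $A=A'\oplus A''$, where $A''$ has
no transparent summand. By rigidity, $A'\otimes A''$ has none either. So this is
a decomposition of left $A'$-modules. Hence $A'/T$ is a direct summand of
$(A'/T)\otimes_{A'}A=0$.

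\emph{Suppose that $A$ is separable.} Every module over a commutative separable
algebra is a summand of a free module. So its modules form a multitensor
category, whose unit is semisimple \cite[Theorem~4.3.8]{EGNO}. Thus all ideals
of such an algebra are direct summands. Applying this to $f(A)$, we see that the
algebra map $f(A)\to L$ has a bimodule section in $\D$. The lax monoidal functor
$\Psi$ turns it into a bimodule section of the multiplication
$A\otimes A'\to A$. Now take transparent parts. Since
$(A\otimes A')\cap\E=A'\otimes A'$, we find that $A'$ is separable. The ideal
$T$ therefore has a complementary ideal. The complement does not contain $T$,
so it is zero.
\end{proof}

\subsection{Algebras in the ind-completion}\label{subsec:ind}

Now let $A$ be a commutative algebra in the ind-completion of $\B$ that is
haploid, Artinian and ind-exact in the sense of \cite{SY2}. By
\cite[Theorem~A]{SY2}, the finitely generated $A$-modules form a tensor category
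$\C$, and the local ones form a braided tensor category $\cL$. Define $f$, $\D$
and $A'$ as before.

\begin{corollary}
Suppose that $A$ is finitely generated as an $A'$-module. Then $\D$ and $\cL$
are each other's centralizers in $\Z(\C)$, and $\Z_2(\cL)$ consists of the
quotients of the modules $E\otimes A$ with $E\in\Z_2(\B)$.
\end{corollary}

\begin{proof}
The lemmas of \S\ref{sec:preliminaries} hold with the same proofs. Only the
construction of $I$ has to be changed. For $N\in\C$, choose a subobject
$X_N\subseteq N$ in $\B$ that generates $N$ over $A'$. Define $I(N)$ using
$f(X_N)\to N$ in place of $f(N)\to N$.

Let $x:X\to N$ with $X\in\B$. After precomposing with an epimorphism in $\B$,
we may assume that $x$ factors through $X_N\otimes E$ for some $E\subseteq A'$
of finite length. The morphism $f(X_N\otimes E)\to f(X_N)$ is central by
Lemma~\ref{lem:lifts}(3), so $\hat x$ lifts. In the rest of the proof of
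Lemma~\ref{lem:adjoint}, replace $Y$ by a subobject of finite length that still
maps onto $\unit$. The right adjoint $I$ preserves epimorphisms, since the image
of $X_N$ generates any quotient of $N$.

The remainder of \S\ref{subsec:integral} and Step~1 of \S\ref{subsec:part1} now
apply without change. This gives the first assertion, and hence
$\Z_2(\cL)=\cL\cap\D$. The second assertion follows from
Lemmas~\ref{lem:integral}(1) and~\ref{lem:lifts}.
\end{proof}

\begin{remark}
Finite generation over $A'$ cannot be dropped. Let $\kk=\mathbb C$, and let
$q\in\kk^\times$ have infinite order. Give $\mathbb Z^2$-graded vector spaces
the braiding $c_{(i,j),(i',j')}=q^{ij'}$, which is nondegenerate. The finitely
generated local modules over $A=\kk[2\mathbb Z\times0]$ form the symmetric
category of $\mathbb Z/2$-graded vector spaces.
\end{remark}


\section{Counterexamples}\label{sec:counterexamples}

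In this section $\kk$ has characteristic zero. Both examples have the following
form. Let $\cS$ be a symmetric tensor category. Let $H$ be a commutative and
cocommutative Hopf algebra in its ind-completion which is a direct sum of
subcoalgebras $H_i\in\cS$. Let $\B(\cS,H)$ be the category of objects of $\cS$
equipped with an action and a coaction of $H$ that commute. These are the
Yetter--Drinfeld modules over $H$. They form a braided tensor category with
\[
  c(x\otimes y)=x_{(-1)}y\otimes x_{(0)}.
\]

Let $X$ be an $H$-module with the trivial coaction. Then
\begin{equation}\label{eq:invariants}
  X\cap\Z_2(\B(\cS,H))=X^H,
\end{equation}
the largest subobject with trivial action. Indeed, $X^H$ is transparent.
Conversely, give $H_i$ the regular coaction and the trivial action. The double
braiding with $H_i$, followed by the counit, is the action of $H_i$. So $H$ acts
trivially on any transparent subobject of $X$.

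A commutative $H$-module algebra $A$ in $\cS$, with the trivial coaction, is a
commutative algebra in $\B(\cS,H)$. The map $c_{A,N}$ is the symmetry of $\cS$,
so $\otimes_A$ is computed in $\cS$. Hence $A$ is simple and exact in
$\B(\cS,H)$ if it is so in $\cS$.

\subsection{Proof of Theorem~\ref{thm:counter}(1)}

The idea comes from Matsushima's criterion: the quotient of a reductive group
by a nonreductive subgroup is not affine. We use an interpolation of the groups
$\GL_n(\FF_2)$ in which the group behaves as a reductive one, while the
stabilizer of a linear form does not.

\emph{The category.} Write $V=\FF_2^n$. Call a family of $\GL_n(\FF_2)$-maps
$\kk[V^i]\to\kk[V^j]$ \emph{uniform} if its matrix entries depend only on the
linear relations among the $i+j$ indices, and not on $n$. Knop's category $\cK$
is a $\kk[t]$-linear symmetric monoidal category with objects $[i]$, $i\ge0$.
Its morphism spaces are obtained from the spaces of uniform maps by extending
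scalars to $\kk[t]$. Its operations are characterized by the requirement that
$t\mapsto2^n$ and $[i]\mapsto\kk[V^i]$ define a symmetric monoidal functor for
every $n$; see \cite{Kn,EH}. We adjoin direct sums and summands. An identity in
$\cK$ can be checked for large $n$. Morphism spaces are free over $\kk[t]$, so
their ranks can also be computed for large $n$.

Specializing $t$ to any scalar outside $\{1,2,4,\dots\}$ and splitting
idempotents gives a semisimple symmetric tensor category
\cite[\S8, Example~5]{Kn}. Let $\cS$ be the one with $t=0$.

\emph{The algebra.} Identify $\kk[V^2]$ with the algebra of functions on
$V\times V^*$ by $(v,w)\mapsto\delta_v\chi_w$. Here $\delta_v$ is a delta
function on $V$, and $\chi_w(\xi)=(-1)^{\xi(w)}$ for $\xi\in V^*$. The product
and the unit are uniform in this basis. Put
\[
  p_w:=\tfrac12(1-\chi_w),\qquad e:=\sum_v\delta_vp_v.
\]
The idempotent $e$ is uniform. It cuts out the algebra of functions on
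\[
  \Omega:=\{(v,\xi)\in V\times V^*\mid\xi(v)=1\}.
\]
We obtain a commutative algebra $A$ in $\cK$, and hence in $\cS$. It is nonzero,
since $\Hom(\unit,A)$ has rank one.

We claim that $\cS_A\simeq\cS$ as monoidal categories. The group $\GL_n(\FF_2)$
acts transitively on $\Omega$ with stabilizer $\GL(\ker\xi)$. So equivariant
$A$-modules are representations of $\GL_{n-1}(\FF_2)$. The representation
$\kk[(\ker\xi)^i]$ corresponds to the image $P_i$ of the idempotent
\[
  (w_1,\dots,w_i)\otimes a\longmapsto
  (w_1,\dots,w_i)\otimes(1-p_{w_1})\cdots(1-p_{w_i})\,a
\]
on $[i]\otimes A$. A uniform map $g$ between two such representations
corresponds to $g\otimes A$, compressed by these idempotents. Since this holds
for all $n$, the same formulas define a monoidal functor $[i]\mapsto P_i$ from
$\cK$ to $A$-modules in $\cK$, under which $t$ goes to $t/2$.

At $t=0$ we obtain a $\kk$-linear monoidal functor $\Theta:\cS\to\cS_A$. It is
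faithful, because $\cS$ is semisimple and $\unit$ is a summand of
$X\otimes X^*$ for $X\neq0$. It is then full, because $\Hom([i],[j])$ and
$\Hom_A(P_i,P_j)$ have the same rank. The decomposition
$V=\ker\xi\sqcup(v+\ker\xi)$ gives an isomorphism
$[1]\otimes A\cong P_1\oplus P_1$ in $\cK$, as translation by $v$ is uniform.
Thus all free modules lie in the essential image of $\Theta$. Every module is
the cokernel of a map between free modules, and cokernels in $\cS$ are split.
Hence $\Theta$ is an equivalence. In particular, $A$ is simple and exact.

\emph{The action.} For $w\in V$, let $g_w$ be the permutation of $V\times V^*$
that sends $(v,\xi)$ to $(v+w,\xi)$ if $\xi(w)=0$, and fixes it otherwise. The
$g_w$ are commuting involutions that preserve $\Omega$. Their action on
functions is uniform:
\[
  g_w(\delta_v\chi_{w'})=\bigl(\delta_{v+w}(1-p_w)+\delta_vp_w\bigr)\chi_{w'}.
\]
So the group of subsets of $V$ under symmetric difference acts on $A$, with
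$\{w\}$ acting by $g_w$. Its group algebra is $\bigoplus_iH_i$, where $H_i$ is
spanned by the subsets of size $i$. The subcoalgebra $H_i$ is the image of a
uniform idempotent on $[i]$, namely symmetrization on tuples of distinct
vectors. The components of the Hopf algebra structure are uniform, and
$H_iH_j\subseteq\bigoplus_{l\le i+j}H_l$. The action of $H_i$ is obtained by
iterating the formula above. We thus get a Hopf algebra $H=\bigoplus_iH_i$ in
the ind-completion of $\cS$, and $A$ is an $H$-module algebra.

Put $\B:=\B(\cS,H)$. Then $A$ is simple and exact in $\B$, and $A'=A^H$ by
\eqref{eq:invariants}.

\emph{The ideal.} The functions $p_w$ are invariant. So there is a morphism
\[
  \mu:[1]\otimes A'\longrightarrow A',\qquad w\otimes a\longmapsto p_wa,
\]
and its image is a nonzero ideal. Suppose that $\mu$ is epic. As $\cS$ is
semisimple, there is $s:\unit\to[1]\otimes A'$ with $\mu\circ s=e$. The
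idempotent $\pi:w\otimes a\mapsto w\otimes p_wa$ preserves $[1]\otimes A'$ and
satisfies $\mu\circ\pi=\mu$. So we may assume that $\pi\circ s=s$.

For large $n$, there are two orbits of triples $(w,v,\xi)$ with
$\xi(w)=\xi(v)=1$, according to whether $w=v$. Hence the space of morphisms
$\unit\to[1]\otimes A$ fixed by $\pi$ has dimension two. It contains
\[
  s_1:=\sum_ww\otimes ep_w,\qquad s_2:=\sum_ww\otimes\delta_wp_w.
\]
The morphism $s_1$ is uniform and nonzero, and it lands in $[1]\otimes A'$. The
morphism $s_2$ does not land there. Indeed, applying $g_{w'}-1$ to it gives
\[
  w'\longmapsto\sum_ww\otimes(\delta_{w+w'}-\delta_w)\,p_w(1-p_{w'}),
\]
which is uniform and nonzero, and so remains nonzero at $t=0$. It follows that
$s$ is a multiple of $s_1$. A nonzero linear form takes the value $1$ on half of
the vectors, so
\[
  \mu\circ s_1=\sum_wep_w=\frac t2\,e=0.
\]
This contradicts $\mu\circ s=e$. Hence $A'$ is not simple.

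The unit objects of $\B_{A'}$ and $\Z_2(\B)_{A'}$ are therefore not simple,
while those of $\im(F_A^-)$ and $\Z_2(\B_A^{\loc})$ are. So neither equivalence
in \eqref{eq:YS} exists. \qed

\subsection{Proof of Theorem~\ref{thm:counter}(2)}

For a wild action of a finite group, a line bundle on which all stabilizers act
trivially need not descend to the quotient. We transport this familiar
phenomenon to a category in which the underlying algebra becomes simple.

\emph{The category.} Consider the category with an object $[P]$ for each
finite-dimensional $\FF_2$-vector space $P$. The space $\Hom([P],[Q])$ has a
$\kk$-basis of symbols $[\varphi]$, indexed by the nonzero linear maps
$\varphi:P\to Q$, and the symbol of a zero map is $0$. Composition and tensor
product are induced by those of linear maps. The additive and idempotent
completion $\cS$ of this category is a semisimple symmetric tensor category.
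This is \cite[Theorem~1.4]{Sn}, which rests on a theorem of Kuhn \cite{Ku}.

\emph{The algebra.} Let $\Gamma=\{1,g\}$ act on $R:=\FF_2[x]/(x^4)$ by
$g(x)=x+x^2$. Put
\[
  H:=[\FF_2\Gamma],\qquad\B:=\B(\cS,H).
\]
The group $R^\times$ is the direct product of the subgroups generated by
$y:=1+x$ and $z:=1+x^3$, which have orders $4$ and $2$. We have $g(y)=y^3z$, and
$g$ fixes $y^2$ and $z$. Thus
\[
  e:=\tfrac14(1-[z])(1+[y^2])
\]
is an invariant idempotent of the $H$-module algebra $[R]$. Put $A:=e[R]$.

Multiplication by $z$ fixes every nonunit of $R$. Hence $\Hom_\cS(\unit,A)$ has
the basis $e$, $e[y]$. The idempotents $\frac12e(1\pm[y])$ give a decomposition
$A=A_+\times A_-$ in $\cS$ with $\Hom_\cS(\unit,A_\pm)=\kk$. Since $R$ is a
Frobenius algebra, so are $[R]$ and $A_\pm$. The Frobenius form does not vanish
on a nonzero ideal of $A_\pm$. By semisimplicity, such an ideal contains a copy
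of $\unit$, which must be the unit of $A_\pm$. So $A_+$ and $A_-$ are simple in
$\cS$. They are exchanged by $[g]$, which sends $e[y]$ to $-e[y]$. Therefore $A$
is simple in $\B$.

\emph{The module.} Let $R_z$ be the $R$-module $R$ with the twisted action
$g*r:=zg(r)$. Put $M:=e[R_z]$, with the trivial coaction. It is a local
$A$-module. Since $z^2=1$, multiplication gives $M\otimes_AM\cong A$.

We first show that $M^H=0$. If $r=r_0+r_1x+\cdots$, then
$g*r-r=r_1x^2+r_0x^3$. So the invariants of $R_z$ form the ideal $(x^2)$. Let
$\alpha=\sum_\varphi\alpha_\varphi[\varphi]:[P]\to[R_z]$ have image in $M^H$.
Define two linear maps $\FF_2\Gamma\otimes P\to R_z$ by
\[
  \varphi'(h\otimes p)=h*\varphi(p),\qquad
  \varphi''(h\otimes p)=\varphi(p)\qquad(h\in\Gamma).
\]
Invariance means that
$\sum\alpha_\varphi[\varphi']=\sum\alpha_\varphi[\varphi'']$. Both $\varphi'$ and
$\varphi''$ restrict to $\varphi$ on $1\otimes P$. So $\varphi'=\varphi''$
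whenever $\alpha_\varphi\ne0$, and then $\varphi$ takes values in $(x^2)$. It
follows that $[z]\alpha=\alpha$. But $[z]$ acts on $M$ by $-1$, so $\alpha=0$.
By \eqref{eq:invariants}, $M\cap\Z_2(\B)=0$.

It remains to show that $M$ centralizes every local module $N$. The coaction on
$N$ is an action of $H^*=[\FF_2^\Gamma]$, and it commutes with the action of $A$.
So $N$ is a module over $[S]$, where $S:=R\otimes\FF_2^\Gamma=R\times R$. Define
$\Delta,\rho:R\to S$ by
\[
  \Delta(r)=(r,r),\qquad\rho(r)=(r,g(r)).
\]
The double braiding of $N$ with an object having the trivial coaction is
$a\otimes n\mapsto n_{(-1)}a\otimes n_{(0)}$. Hence locality says that
$[\Delta]$ and $[\rho]$ induce the same action of $[R]$ on $N$. Likewise, under
the identification $M\otimes_AN\cong N$ in $\cS$, the double braiding of $M$ and
$N$ is the action of $[(1,g*1)]=[(1,z)]$.

By locality, the two linear maps $S\otimes R\to S$ given by
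$s\otimes r\mapsto s\Delta(r)$ and $s\otimes r\mapsto s\rho(r)$ induce the same
morphism $[S\otimes R]\otimes N\to N$. They send the element
\[
  (1,1+x^2)\otimes1+(0,x)\otimes x
\]
to $(1,1)$ and $(1,z)$, respectively. So $[(1,z)]$ acts on $N$ as the identity,
and $M\in\Z_2(\B_A^{\loc})$. \qed


\begin{thebibliography}{DMNO}

\bibitem[BN]{BN}
A.~Brugui\`eres and S.~Natale, \emph{Exact sequences of tensor categories},
Int. Math. Res. Not. (2011), no.~24, 5644--5705.

\bibitem[CS]{CS}
K.~Coulembier and A.~Sherman, \emph{Absolutely flat algebras in tensor
categories}, arXiv:2608.13137.

\bibitem[CSZ]{CSZ}
K.~Coulembier, M.~Stroi\'nski and T.~Zorman, \emph{Simple algebras and exact
module categories}, arXiv:2501.06629.

\bibitem[CMSY]{CMSY}
T.~Creutzig, R.~McRae, K.~Shimizu and H.~Yadav, \emph{Commutative algebras in
Grothendieck--Verdier categories, rigidity, and vertex operator algebras},
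arXiv:2409.14618.

\bibitem[DMNO]{DMNO}
A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of
non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013),
135--177.

\bibitem[DNO]{DNO}
A.~Davydov, D.~Nikshych and V.~Ostrik, \emph{On the structure of the Witt group
of braided fusion categories}, Selecta Math. 19 (2013), 237--269.

\bibitem[De]{De}
P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift,
Vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem[EH]{EH}
I.~Entova-Aizenbud and T.~Heidersdorf, \emph{Deligne categories and
representations of the finite general linear group, part 1: universal
property}, arXiv:2208.00241.

\bibitem[EGNO]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories},
Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GR]{GR}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math.
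1800, Springer, 2003.

\bibitem[Ga]{Ga}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90
(1962), 323--448.

\bibitem[KO]{KO}
A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay
correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$
conformal field theories}, Adv. Math. 171 (2002), 183--227.

\bibitem[Kn]{Kn}
F.~Knop, \emph{Tensor envelopes of regular categories}, Adv. Math. 214 (2007),
571--617.

\bibitem[KT]{KT}
H.~F. Kreimer and M.~Takeuchi, \emph{Hopf algebras and Galois extensions of an
algebra}, Indiana Univ. Math. J. 30 (1981), 675--692.

\bibitem[Ku]{Ku}
N.~J. Kuhn, \emph{Generic representation theory of finite fields in
nondescribing characteristic}, Adv. Math. 272 (2015), 598--610.

\bibitem[LW]{LW}
R.~Laugwitz and C.~Walton, \emph{Constructing non-semisimple modular categories
with local modules}, arXiv:2202.08644.

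\bibitem[Pa]{Pa}
B.~Pareigis, \emph{On braiding and dyslexia}, J. Algebra 171 (1995), 413--425.

\bibitem[PG]{PG}
N.~Popesco and P.~Gabriel, \emph{Caract\'erisation des cat\'egories ab\'eliennes
avec g\'en\'erateurs et limites inductives exactes}, C. R. Acad. Sci. Paris 258
(1964), 4188--4190.

\bibitem[Sc]{Sc}
P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure
Appl. Algebra 158 (2001), 325--346.

\bibitem[Sh]{Sh}
K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor
categories}, Adv. Math. 355 (2019), 106778.

\bibitem[SY1]{SY1}
K.~Shimizu and H.~Yadav, \emph{Commutative exact algebras and modular tensor
categories}, 2026.

\bibitem[SY2]{SY2}
K.~Shimizu and H.~Yadav, \emph{Ribbon categories from ind-exact algebras: simple
current case}, arXiv:2603.28215.

\bibitem[Sn]{Sn}
A.~Snowden, \emph{Some fast-growing tensor categories}, arXiv:2305.18230.

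\bibitem[YS]{YS}
H.~Yadav and K.~Shimizu, \emph{Transparent subalgebras and local module
categories}, arXiv:2608.19153.

\end{thebibliography}

\end{document}
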